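\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[small]{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rev}{\operatorname{rev}}
\numberwithin{equation}{section}

\begin{document}

\title{\scshape A Short Proof of Optimal Permutation Recovery\\ in the Permuted Monotone Matrix Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the permuted monotone matrix model $Y=\Theta\Pi+Z$, a matrix with nondecreasing rows is observed after its columns are shuffled and Gaussian noise is added. Ma, Cai and Li showed that sorting the columns by their first principal component scores recovers the permutation exactly at the optimal signal-to-noise ratio. We give a short proof of this theorem, which treats their linear and general growth models together. A maximum principle on the cone of monotone vectors replaces singular subspace perturbation theory, and no eigengap has to be assumed. The same argument gives the rate of partial recovery in Kendall's tau distance, where we correct a factor of two in the exponent.

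\bigskip
\noindent\emph{KEY WORDS}: Kendall's tau; Maximum principle; Perron--Frobenius theory; Sorting.
\end{abstract}

\section{INTRODUCTION}

\subsection{Motivation}

In a growing bacterial population, sequencing coverage decreases with distance from the replication origin. A genome assembled from metagenomic data comes in fragments, called contigs, whose positions are unknown. The contigs must therefore be ordered before a growth rate can be read from their coverage. \citet{GL} did this by principal component analysis across samples. \citet{MCL}, hereafter MCL, supplied a statistical model and an optimality theory for that step. Our purpose is to simplify the theory.

\subsection{The Model}

We observe
\[
Y=\Theta\Pi+Z\in\R^{n\times p},\qquad n\ge1,\quad p\ge2,
\]
where $\Pi$ is the matrix of an unknown permutation $\pi$. The parameter space $\mathcal D$ consists of the pairs $(\Theta,\pi)$ in which every row of $\Theta$ is nonnegative and nondecreasing. The \emph{linear growth model} $\mathcal D_L\subset\mathcal D$ is the case $\theta_{ij}=a_i\eta_j+b_i$, with $a_i,b_i\ge0$ and $0\le\eta_1\le\dots\le\eta_p$. As in the theorems of MCL, we assume throughout:

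\medskip
({\bf A1}) the entries of $Z$ are independent $N(0,\sigma^2)$ variables.

\subsection{Related Work}

The proof in MCL controls the angle between the sample and population left singular vectors. It uses the perturbation theory of \citet{CZ}, extends the accompanying concentration inequalities to approximately rank-one matrices, and then separates several regimes of the parameters. We know of no other proof of their theorem. From MCL we keep the monotonicity of the leading right singular vector (their Proposition 3, reproved below) and the union bound over adjacent columns. The description of the estimator by a right singular vector appears in \citet{MCL2}.

Our other ideas also have precedents. Applying Perron--Frobenius theory to the increments of an eigenvector is the method of \citet{ABH} in spectral seriation. Measuring one vector against another by the spread of their ratios goes back to \citet{Hopf}; see \citet{EN}. Componentwise perturbation of Perron vectors is studied by \citet{EJN} and \citet{TVW}. Lemma \ref{lem:cone} is a quantitative form of Chebyshev's sum inequality, obtained from the step decomposition behind Hoeffding's covariance identity. Finally, \citet{AFWZ} advocate comparing an eigenvector with its linearization in the noise. They justify this by a leave-one-out argument under eigengap and incoherence assumptions. In the present model monotonicity justifies it deterministically.

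\subsection{Main Contributions and Organization}

The main theorem of MCL is the exact recovery guarantee, which they state for $\mathcal D_L$ (their Theorem 1) and for $\mathcal D$ (their Theorem 3). Our Theorem \ref{thm:exact} contains both. The key step is Lemma \ref{lem:max}: by examining the two places where a ratio of increments is extreme, it controls all increments of an approximate eigenvector at once. The only outside tools are the Perron--Frobenius theorem, Gaussian and chi-square tail bounds, and a net of the sphere.

Section 2 defines the estimator and Section 3 states the main theorem. Sections 4 and 5 treat partial recovery and lower bounds, and Section 6 is a discussion. The theorems are proved in Section 7 and the lemmas in Section 8. The complete proof of the main theorem is Section 7.1 together with Section 8.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $e_1,\dots,e_p$ for the standard basis, and $\Phi,\phi$ for the standard normal distribution function and density. A vector is \emph{centered} if its entries sum to zero, and $P$ is the orthogonal projection onto the centered vectors of $\R^p$. The increments of a vector $a$ are $\nabla_ka=a_{k+1}-a_k$. Results of MCL are numbered as in the arXiv version.

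\section{THE ESTIMATOR AND EVALUATION CRITERIA}

Let $\hat w$ be a leading eigenvector of $YPY^\top$. The estimator $\hat\pi$ of MCL orders the columns of $Y$ by the scores $\hat w^\top Y$. These scores differ by a constant from $\hat w^\top YP$, which is a multiple of the leading right singular vector $\hat v$ of $YP$. Hence $\hat\pi$ sorts the entries of $\hat v$.

The sign of $\hat w$ is arbitrary, so all guarantees hold up to reversal of the order, as in MCL. Let $\tau_K$ be the fraction of the $\binom p2$ pairs of columns on which two orderings disagree, and put
\[
\tau(\check\pi,\pi)=\min\{\tau_K(\check\pi,\pi),\ \tau_K(\rev\check\pi,\pi)\}.
\]
Exact recovery means $\tau=0$.

\begin{definition}
Suppose $M=\Theta P$ is nonzero. Let $\lambda=\lambda_1\ge\lambda_2$ be its two largest singular values, with $\lambda_2=0$ in rank one, and let $u,v$ be its leading unit singular vectors, so that $Mv=\lambda u$. Set
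\[
\Gamma=\lambda\min_{i<j}|v_j-v_i|,\qquad \Lambda=\lambda_1^2-\lambda_2^2,\qquad
\nu=\sigma\sqrt{1+\sigma^2n/\lambda^2}.
\]
\end{definition}

The signal gap $\Gamma$ and the eigengap $\Lambda$ are those of MCL, in both models. The quantity $\nu$ is an effective noise level. We assume $\Gamma>0$ from now on.

\section{EXACT RECOVERY}

\begin{theorem}[Exact Recovery]\label{thm:exact}
For every $c>0$ there is a constant $C_0$, depending only on $c$, with the following property. If $(\Theta,\pi)\in\mathcal D$ and $\Gamma\ge C_0\nu\sqrt{\log p}$, then
\[
\PP\big(\hat\pi=\pi\text{ up to reversal}\big)\ge1-6p^{-c}-e^{-p}.
\]
\end{theorem}

MCL assume $\Gamma>C_0\sigma\sqrt{\log p}$ together with a second condition. On $\mathcal D_L$ it is
\begin{equation}\label{eq:lin}
\Lambda>C_1\sigma^2\big(n\rho+\sqrt{np\rho}\big),\qquad \rho=\max\{\sigma^2n/\Gamma^2,1\}.
\end{equation}
On $\mathcal D$ they require $n\lesssim p$ and
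\begin{equation}\label{eq:gen}
\Lambda>C_1\sigma^2\Big[\Big(n+\frac{\Xi^2}{\sigma^2}\Big)\rho'+\Big(\sqrt n+\frac{\Xi}{\sigma}\Big)\sqrt{p\rho'}\Big],\qquad
\rho'=\max\Big\{\frac{\sigma^2(n+\log p)}{\Gamma^2},1\Big\},
\end{equation}
where $\Xi$ is the largest distance between adjacent columns of $\Theta$.

\begin{corollary}[Theorems 1 and 3 of MCL]
For any $c,C_1>0$ there is a $C_0$ such that $\Gamma>C_0\sigma\sqrt{\log p}$, together with either \eqref{eq:lin} or \eqref{eq:gen}, gives $\hat\pi=\pi$ up to reversal with probability $1-O(p^{-c})$.
\end{corollary}

Indeed, either condition gives $\lambda^2\ge\Lambda>C_1\sigma^2n$, so that $\nu\le\sigma\sqrt{1+1/C_1}$.

\begin{remark}
We shall see that $\lambda\ge p^{3/2}\Gamma/8$ always holds. So if $n\le p^3$, the condition $\Gamma>C_0\sigma\sqrt{\log p}$ suffices by itself. In particular, \eqref{eq:gen} can be deleted from Theorem 3 of MCL.
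\end{remark}

\section{PARTIAL RECOVERY}

\begin{theorem}[Partial Recovery]\label{thm:partial}
Let $K\ge1$ and $c>0$. Suppose that $(\Theta,\pi)\in\mathcal D$ and
\[
\text{\rm(i)}\ \ \max_k|\nabla_kv|\le K\min_k|\nabla_kv|,\qquad\qquad
\text{\rm(ii)}\ \ K\lambda\Gamma\ge\sigma^2n.
\]
Then, for a constant $C$ depending only on $K$ and $c$,
\[
\E\,\tau(\hat\pi,\pi)\le \frac{C\sigma}{p\Gamma}\,e^{-\Gamma^2/4\sigma^2}+\frac{C}{p^{c}}.
\]
Condition {\rm(i)} is not needed when $\Gamma\ge C\sigma$.
\end{theorem}

Theorems 2 and 4 of MCL assume (i) and a bound on $\Lambda$ that includes $\Lambda>C_1\sigma^4n^2/\Gamma^2$, which implies (ii). Their conclusion is, up to constants, the one above with $\Gamma^2/2\sigma^2$ in the exponent. That exponent is false, as Remark \ref{rem:false} shows, and $\Gamma^2/4\sigma^2$ is the best possible.

\section{MINIMAX LOWER BOUNDS AND OPTIMALITY}

\begin{theorem}\label{thm:lower}
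Let $p\ge5$, $t>0$ and $q=\Phi(-t/(\sqrt2\sigma))$. Take $\theta_{ij}=tj/\sqrt n$, a linear growth matrix with $\Gamma=t$. Every estimator $\check\pi$ satisfies
\[
\max_\pi\PP\big(\tau(\check\pi,\pi)>0\big)\ge1-(1-q)^{\lfloor p/2\rfloor},\qquad
\max_\pi\E\,\tau(\check\pi,\pi)\ge\frac{q}{4p}.
\]
\end{theorem}

For $x\ge0$ we have $\Phi(-x)\ge\phi(x+1)\ge e^{-x^2}/7$. With $t=\frac\sigma4\sqrt{\log p}$ and $p\ge10$, this gives $\lfloor p/2\rfloor q\ge(p-1)p^{-1/32}/14>1/2$. The first bound then exceeds $1-e^{-1/2}>0.3$, which is Theorem 5 of MCL.

For $t\ge\sigma$ we have $q\asymp(\sigma/t)e^{-t^2/4\sigma^2}$. The second bound therefore matches the leading term of Theorem \ref{thm:partial}. It implies the exponential term in Theorem 6 of MCL, and also their term of order $p^{-2}$ when $t\le\sigma\sqrt{\log p}$. The latter term cannot persist for all $t$: for $n=1$, the risk of sorting the single row tends to zero as $t/\sigma\to\infty$.

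\begin{remark}\label{rem:false}
Take $n=1$ and $t=\sigma\sqrt{\log p}$. Then $\Lambda=t^2(p^3-p)/12$ and $\Xi=t$, and the hypotheses of Theorems 2 and 4 of MCL hold for large $p$. Those theorems would give a risk of $O(p^{-3/2})$, whereas Theorem \ref{thm:lower} gives at least a constant times $p^{-5/4}(\log p)^{-1/2}$. The discrepancy arises because a difference of two projected noise entries has variance $2\sigma^2$, while Lemma 1 of MCL standardizes it by $\sigma$.
\end{remark}

\section{DISCUSSION}

The results locate the threshold for exact recovery, including its constant. Assume (ii) and let $p\to\infty$. If $\Gamma\ge2\sigma\sqrt{\log p}$, then Theorem \ref{thm:partial} with $c=3$ gives $\PP(\tau>0)\le\binom p2\E\tau\to0$. If $t\le(2-\epsilon)\sigma\sqrt{\log p}$ for a fixed $\epsilon>0$, then $pq\to\infty$ in Theorem \ref{thm:lower}, and the worst-case failure probability of every estimator tends to one.

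Monotone rows do not force $\Lambda$ to be comparable with $\lambda^2$. For the two rows $(0,1,\dots,1)$ and $(0,\dots,0,1)$ one finds $\Lambda=2\lambda^2/p$. A bound on angles loses the factor $\lambda^2/\Lambda$, and this is why we work with ratios of increments. We do not address non-Gaussian noise, or the optimality of the rate $\sigma/(p\Gamma)$ as $\Gamma/\sigma\to0$.

\section{PROOFS OF THE MAIN THEOREMS}

Relabeling the columns permutes the entries of $\hat v$ and preserves the law of $Z$. In the upper bounds we may therefore take $\Pi=I$.

\subsection{Proof of Theorem \ref{thm:exact}}

\paragraph{The cone.}
Let $\K$ be the cone of centered nondecreasing vectors in $\R^p$. It contains the rows of $M$. Define the linear functional
\[
\ell(a)=\frac1{p^2}\sum_{i<j}(a_j-a_i)=\frac1{p^2}\sum_{k=1}^{p-1}k(p-k)\nabla_ka,
\]
which is positive on $\K\setminus\{0\}$.

\begin{lemma}\label{lem:cone}
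For all $a,b\in\K$, we have $\ip ab\ge\max\{\|a\|,\,p\,\ell(a)\}\,\ell(b)$.
\end{lemma}

In particular, nonzero rows of $M$ have positive inner products. By the Perron--Frobenius theorem, $\lambda$ is simple and $u$ may be taken positive on these rows and zero elsewhere. Hence $v=M^\top u/\lambda\in\K$, and $\nabla_kv\ge\Gamma/\lambda$ for all $k$. Put $L=\ell(v)$. From $\sum_kk(p-k)=(p^3-p)/6\ge p^3/8$, and from Lemma \ref{lem:cone} with $a=b=v$, we get
\begin{equation}\label{eq:L}
\frac{p\Gamma}{8\lambda}\le L\le\frac1{\sqrt p},\qquad\text{and so}\qquad \lambda\ge\frac{p^{3/2}\Gamma}{8}.
\end{equation}

Let $A=M^\top M$. For a pair $i<j$ we write
\[
d=e_j-e_i,\qquad \gamma=\lambda\ip dv\ge(j-i)\Gamma .
\]
The entries of $Md$ are nonnegative, so $Ad$ is a nonnegative combination of the rows of $M$. Thus $Ad\in\K$.

\begin{lemma}[Maximum Principle]\label{lem:max}
Let $x$ be a centered unit vector and $\delta=\|\lambda^2x-Ax\|/(\lambda^2L)$. After replacing $x$ by $-x$ if necessary,
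\[
\|x-v\|\le4\delta,\qquad\text{and}\qquad \ip d{Ax}\ge(1-3\delta)\lambda\gamma\quad\text{for every pair }i<j .
\]
\end{lemma}

\paragraph{Linearization.}
Define the symmetric matrix $H=PY^\top YP-A-n\sigma^2P$. On the centered vectors, $\hat v$ is a leading eigenvector of $A+H$. Its eigenvalue $\mu$ satisfies $|\mu-\lambda^2|\le\|H\|$, and therefore
\begin{equation}\label{eq:res}
\|\lambda^2\hat v-A\hat v\|=\|(\lambda^2-\mu)\hat v+H\hat v\|\le2\|H\|.
\end{equation}
Set
\[
\varepsilon=\frac{\|H\|}{\sqrt p\,\lambda\Gamma},\qquad \kappa=\frac{48\varepsilon}{\sqrt p}+91\varepsilon^2 .
\]
By \eqref{eq:L} and \eqref{eq:res}, Lemma \ref{lem:max} applies to $x=\hat v$ with $\delta\le16\varepsilon/\sqrt p$. With the sign of $\hat v$ that it provides, every pair satisfies
\begin{align}
\mu(\hat v_j-\hat v_i)&=\ip d{A\hat v}+\ip d{Hv}+\ip d{H(\hat v-v)}\notag\\
&\ge(1-3\delta)\lambda\gamma+\ip d{Hv}-4\sqrt2\,\delta\|H\|\notag\\
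&\ge(1-\kappa)\lambda\gamma+\ip d{Hv}.\label{eq:key}
\end{align}
Also $\|H\|\le\kappa\lambda^2$ by \eqref{eq:L}, so $\mu>0$ whenever $\kappa<1$.

\paragraph{The noise.}
The last term in \eqref{eq:key} evaluates $H$ at two nonrandom vectors, so standard tail bounds are enough.

\begin{lemma}\label{lem:noise}
{\rm(a)} For fixed centered unit vectors $x,y$ and $0<t\le\lambda^2/\sigma^2$,
\[
\PP\big(|\ip x{Hy}|>6\lambda\nu\sqrt t\,\big)\le6e^{-t}.
\]
{\rm(b)} If $\lambda\ge2\sigma\sqrt p$, then $\PP\big(\|H\|>24\lambda\nu\sqrt p\,\big)\le e^{-p}$.
\end{lemma}

Take $t=(c+1)\log p$. For large $C_0$, the conditions of the lemma follow from \eqref{eq:L}. With probability at least $1-6p^{-c}-e^{-p}$, we then have $\varepsilon\le24\nu/\Gamma$, and $|\ip d{Hv}|\le6\lambda\nu\sqrt{2t}$ for all $p-1$ adjacent pairs. For large $C_0$ these bounds give $\kappa\le1/2$ and $|\ip d{Hv}|<\lambda\Gamma/2$. By \eqref{eq:key}, $\hat v_1<\dots<\hat v_p$. \qed

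\subsection{Proof of Theorem \ref{thm:partial}}

Here $C$ denotes constants depending only on $K$ and $c$, and $R=\Gamma/\sigma$. By (ii) and \eqref{eq:L},
\begin{equation}\label{eq:big}
\lambda^2\ge\sigma^2np^{3/2}/(8K),\qquad\text{and so}\qquad \nu\le C\sigma .
\end{equation}
By Theorem \ref{thm:exact} we may assume $R\le C\sqrt{\log p}$. We may also assume $pR\ge16$, since otherwise the claimed bound exceeds one for large $C$. Then $\lambda\ge2\sigma\sqrt p$. By Lemma \ref{lem:noise}(b), at a cost of $e^{-p}$ we may work on the event $\|H\|\le C\lambda\sigma\sqrt p$. Let $R_0\ge1$ be a large constant, fixed in Case 1.

\paragraph{Case 1. $R\ge R_0$.}
We have $\varepsilon\le C/R$ and $p^{-1/2}\le C/R^2$, so $\kappa\le C/R^2$. Write $\ip d{Hv}=G(d,v)+W(d,v)$ as in \eqref{eq:GW} below. By \eqref{eq:W} with $t=(c+2)\log p$, and by \eqref{eq:big}, with probability at least $1-Cp^{-c}$ all pairs satisfy
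\[
|W(d,v)|\le C\sigma^2\sqrt n\log p\le C\lambda\sigma p^{-3/4}\log p\le C\lambda\Gamma/R^2 .
\]
On these events and for large $R_0$, \eqref{eq:key} shows that $\hat v_j\le\hat v_i$ forces $G(d,v)\le-(1-C/R^2)\lambda\gamma$.

Lemma \ref{lem:cone}, applied to $Ad$ and $v$, gives
\[
\|Md\|^2\le\sqrt2\,\|Ad\|\le\frac{\sqrt2\,\ip{Ad}v}{L}\le\frac{8\sqrt2\,\lambda^2\gamma}{p\Gamma}.
\]
The centered Gaussian variable $G(d,v)$ therefore has standard deviation at most
\[
\sigma\big(\sqrt2\,\lambda+\|Md\|\big)\le\sqrt2\,\sigma\lambda\,(1+3p^{-1/2})\sqrt{\gamma/\Gamma}.
\]
Since $\gamma\ge(j-i)\Gamma$, it falls below $-(1-C/R^2)\lambda\gamma$ with probability at most $\Phi(-\xi\sqrt{j-i})$, where $\xi=(R-C/R)/\sqrt2$. Fix $R_0$ so large that also $\xi\ge\max\{1,R/2\}$. There are fewer than $p$ pairs at each distance $k=j-i$, so
\[
\E\,\tau\le\frac2{p-1}\sum_{k\ge1}\frac{e^{-k\xi^2/2}}{\xi}+\frac C{p^c}\le\frac{C}{pR}\,e^{-R^2/4}+\frac C{p^c}.
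\]
Condition (i) was not used.

\paragraph{Case 2. $R<R_0$.}
It suffices to show $\tau\le C/(pR)$. First, (i) produces an eigengap, by Doeblin's minorization argument. By (i) and \eqref{eq:L}, $v_p-v_1\le8K/\sqrt p$. Hence, for $a\in\K$,
\[
\ip av=\frac1p\sum_{i<j}(a_j-a_i)(v_j-v_i)\le8K\sqrt p\,\ell(a).
\]
Lemma \ref{lem:cone} now gives $\ip ab\ge\beta\ip av\ip bv$ on $\K$, with $\beta=(8K)^{-2}$. Thus the matrix $MM^\top-\beta\lambda^2uu^\top$ has nonnegative entries. After its rows and columns outside the support of $u$, which vanish, are removed, it has a positive eigenvector with eigenvalue $(1-\beta)\lambda^2$. That eigenvalue is then its spectral radius, so $\Lambda\ge\beta\lambda^2$.

Choose the sign with $\ip{\hat v}v\ge0$ and put $\zeta=\hat v-v$. Expanding $\hat v$ in eigenvectors of $A$ and using \eqref{eq:res}, we obtain
\[
\|\zeta\|\le\sqrt2\,\|\lambda^2\hat v-A\hat v\|/\Lambda\le C\sigma\sqrt p/\lambda .
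\]
A misordered pair satisfies $(j-i)\Gamma/\lambda\le|\zeta_i|+|\zeta_j|$. As in \citet{DG}, charge it to the index with the larger error. Index $i$ is charged at most $4\lambda|\zeta_i|/\Gamma$ times. So at most $4\lambda\sqrt p\,\|\zeta\|/\Gamma\le Cp/R$ pairs are misordered. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We use a hypercube prior, as in Assouad's method. Let $m=\lfloor p/2\rfloor$. Independently for each $k\le m$, exchange columns $2k-1$ and $2k$ with probability $1/2$. Detecting one exchange is a test between two Gaussian laws with covariance $\sigma^2I$ and means $\sqrt2\,t$ apart, and its Bayes error is $q$. The $m$ problems are independent. Hence any estimator $\tilde\pi$ satisfies
\[
\PP(\tilde\pi=\pi)\le(1-q)^m,\qquad \E\,\tau_K(\tilde\pi,\pi)\ge mq\Big/\binom p2\ge q/p .
\]
To allow for reversal, let $\tilde\pi$ be whichever of $\check\pi$ and $\rev\check\pi$ is nearer to the identity. The true ordering is within $m/\binom p2\le1/4$ of the identity. So if $\tau(\check\pi,\pi)<1/4$, then $\tilde\pi$ is the orientation that attains $\tau$. In all cases $\tau_K(\tilde\pi,\pi)\le4\tau(\check\pi,\pi)$, and both claims follow. \qed

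\section{PROOFS OF THE LEMMAS}

\paragraph{Proof of Lemma \ref{lem:cone}.}
Let $s_k=P(e_{k+1}+\dots+e_p)$. Every $a\in\K$ is the nonnegative combination $\sum_k(\nabla_ka)s_k$. By linearity and the triangle inequality, it suffices to treat $a=s_i$ and $b=s_k$. Here $\ell(s_k)=k(p-k)/p^2$ and
\[
\ip{s_i}{s_k}=\frac{\min\{i,k\}\,(p-\max\{i,k\})}{p}\ge\min\{i,p-i\}\,\ell(s_k).
\]
The positive integer $\min\{i,p-i\}$ is at least $i(p-i)/p=p\,\ell(s_i)=\|s_i\|^2$, and hence also at least $\|s_i\|$. \qed

\paragraph{Proof of Lemma \ref{lem:max}.}
Put $y=Ax/\lambda^2$, so that $\|x-y\|=L\delta\le\delta$. Let $m-h$ and $m+h$ be the smallest and largest of the ratios $\nabla_ky/\nabla_kv$, and choose the sign of $x$ so that $m\ge0$. The two vectors
\[
b_\pm=hv\pm(y-mv)
\]
lie in $\K$, and each has a vanishing increment. Since $Av=\lambda^2v$, they satisfy
\[
Ab_\pm-\lambda^2b_\pm=\pm A(y-x).
\]
Let $b$ be either of them, and take $d=e_{k+1}-e_k$ with $\ip db=0$. Pairing the last identity with $d$ and using Lemma \ref{lem:cone} gives
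\[
\|Ad\|\,\ell(b)\le\ip{Ad}b=\pm\ip{Ad}{y-x}\le\|Ad\|\,L\delta .
\]
Here $Ad\ne0$, because $\ip{Ad}v=\lambda^2\nabla_kv>0$. Therefore $2hL=\ell(b_+)+\ell(b_-)\le2L\delta$, that is, $h\le\delta$.

By Lemma \ref{lem:cone} again, $0\le\ip{b_+}{b_-}=h^2-\|y-mv\|^2$. Hence $\|x-mv\|\le2\delta$. As $x$ and $v$ are unit vectors and $m\ge0$, this gives $|m-1|\le2\delta$ and $\|x-v\|\le4\delta$. Finally, $\nabla_ky\ge(m-h)\nabla_kv\ge(1-3\delta)\nabla_kv$ for every $k$. Summing over $i\le k<j$ completes the proof. \qed

\paragraph{Proof of Lemma \ref{lem:noise}.}
For centered $x,y$ we have $\ip x{Hy}=G(x,y)+W(x,y)$, where
\begin{equation}\label{eq:GW}
G(x,y)=\ip{Mx}{Zy}+\ip{Zx}{My},\qquad W(x,y)=\ip{Zx}{Zy}-n\sigma^2\ip xy .
\end{equation}
Let $x,y$ be unit vectors. Then $G(x,y)$ is centered Gaussian with standard deviation at most $2\sigma\lambda$, so $\PP(|G(x,y)|>2\sigma\lambda\sqrt{2t})\le2e^{-t}$.

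Lemma 1 of \citet{LM} gives $\PP(|\chi^2_n-n|>2\sqrt{nt}+2t)\le2e^{-t}$ for all $t>0$. The variable $W(z,z)$ has the law of $\sigma^2\|z\|^2(\chi^2_n-n)$. Applying this to $z=x\pm y$ and polarizing, we get
\begin{equation}\label{eq:W}
\PP\big(|W(x,y)|>2\sigma^2(\sqrt{nt}+t)\big)\le4e^{-t}.
\end{equation}
When $\sigma\sqrt t\le\lambda$, the two thresholds sum to at most $(2\sqrt3+2)\lambda\nu\sqrt t$. This proves (a).

The unit sphere of the centered subspace has a $1/4$-net of at most $9^{p-1}$ points, and $\|H\|$ is at most twice the maximum of $|\ip x{Hx}|$ over the net \citep[Lemmas 5.2 and 5.4]{V}. Part (a) with $t=4p$ now gives (b), because $6\cdot9^{p-1}e^{-4p}\le e^{-p}$. \qed

\end{document}
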